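\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tx}{\tilde x}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Exact Stability Margins of $\Lone$ Adaptive Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao and Hovakimyan proved that the time-delay margin of an associated linear loop is a lower bound for that of the $\Lone$ adaptive controller, for zero initial conditions and sufficiently fast adaptation. We show that it is the exact margin, for all initial conditions and every adaptation gain, once the projection sets of the parameter estimates contain a fixed large set. Below the margin all solutions satisfy a linear bound. At and above it, a sinusoidal command produces an unbounded response. This holds under a regularity condition, satisfied for instance when the linear loop has one transversal gain crossover and either the plant has order at least two or the filter has order one. Examples show that both directions can fail for small projection sets.
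\end{abstract}

\section{Introduction}

A linear controller comes with a time-delay margin that is exact and does not depend on the size of the signals. The margins known for adaptive controllers are sufficient conditions, and many of them hold only for a given command and initial state. This leaves open whether a computed margin is the point where the adaptive loop really fails.

For the $\Lone$ architecture of \cite{CH1}, Cao and Hovakimyan \cite{CH2} introduced a linear time-invariant (LTI) loop $H_o(s)$ with time-delay margin $\cT(H_o)$; see also \cite{CH3,HC}. They proved that the adaptive system, started from rest, is stable for a delay $\tau<\cT(H_o)$ if the adaptation gain $\Gamma$ and the projection bound $\Delta$ of the disturbance estimate are large enough. The thresholds depend on the delay, the command, the disturbance and its derivative, and they describe the bound as conservative. Later work gives a lower bound on the margin that is independent of the adaptation gain \cite{NVH}, and transient bounds under fast adaptation for nonlinear uncertainties and delay compensation \cite{NLD,ND}. For model reference adaptive control, projection gives global boundedness under small unmodeled dynamics \cite{NKY} and on an explicit range of delays \cite{Hus}. In a delay-free regulation problem, Ortega and Panteley \cite{OP} showed that the $\Lone$ controller cannot give bounded trajectories unless an associated linear controller is stabilizing. We know of no earlier result that determines the global time-delay margin of this controller.

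We prove that $\cT(H_o)$ is that margin (Theorems \ref{thm:main} and \ref{thm:margin}). The controller equations are those of \cite{CH2}. The only design requirement is that the projection sets of the two parameter estimates be large, by an amount that does not depend on $\Gamma$, $\Delta$, the inputs or the initial conditions. Example 2 shows that without such a requirement global stability below $\cT(H_o)$ is false. For arbitrary projection sets we also sharpen the theorem of \cite{CH2} and give it a converse (Theorem \ref{thm:fast}).

As in \cite{CH2,ND,OP}, we view the adaptive system as an LTI system driven by the prediction error. It is known from binary adaptive control \cite{HsuC} that a projected adaptive law with high effective gain acts like a relay. Two further observations give the exact margin. First, large projection sets attenuate any mismatch between the plant and a delay-free model by a large factor, whatever $\Gamma$ is. Second, near the stability boundary there is a delay-free model, in general with the wrong parameters, that reproduces the critical oscillation exactly. The mismatch with this model does not contain the critical modes. A small-gain argument therefore works uniformly up to and across the boundary, although the gain of the LTI system blows up there.

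Section \ref{sec:pre} collects facts on linear delay equations. Sections \ref{sec:pf} and \ref{sec:ctrl} describe the plant and the controller, and Section \ref{sec:an} estimates the prediction error. Sections \ref{sec:td} and \ref{sec:gm} treat delay and gain perturbations. Section \ref{sec:main} states the resulting time-delay margin, Section \ref{sec:ex} gives examples and Section \ref{sec:con} concludes. Theorem \ref{thm:main} is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm and $\sat(z)=\max\{-1,\min\{1,z\}\}$. Relations involving derivatives or measurable inputs hold almost everywhere.

\begin{defn}
For $\gamma\in\mathbb R$ let $\|f\|_{\gamma,t}=\sup_{0\le s\le t}e^{-\gamma s}|f(s)|$, $\|f\|_\gamma=\|f\|_{\gamma,\infty}$ and $\|f\|=\|f\|_0$. In particular $\|1\|_{\gamma,t}=\max\{1,e^{-\gamma t}\}$.
\end{defn}

Consider the equation
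\begin{equation}\label{dde}
\dot Z(t)=A_0Z(t)+A_1Z(t-\tau)+w(t)\quad(t\ge0),\qquad Z(t)=0\quad(t<0).
\end{equation}
Let $\cM(s)=sI-A_0-A_1e^{-s\tau}$, and let $\Phi$ be the inverse Laplace transform of $\cM^{-1}$, so that $Z=\Phi Z(0)+\Phi*w$. The next lemma is standard \cite{HVL}. We include a proof because we need uniform constants.

\begin{lem}\label{lem:dde}
Suppose that $\det\cM$ has no zero on the line $\re s=\gamma$. There are $K,\gamma'>0$ such that the following holds on a neighborhood of $(A_0,A_1,\tau)$. No zero lies on the line, and the zeros to its right are finite in number and vary continuously. If $\Phi_+(t)$ is the sum of the residues of $e^{st}\cM(s)^{-1}$ at these zeros and $\Phi_-=\Phi-\Phi_+$, then
\[
|\Phi_-(t)|\le Ke^{(\gamma-\gamma')t}\quad(t\ge0),\qquad |\Phi_+(t)|\le Ke^{(\gamma+\gamma')t}\quad(t\le0).
\]
Moreover, $\|Z\|_{\gamma,t}\le K(|Z(0)|+\|w\|_{\gamma,t})$ if either (a) there are no zeros to the right of the line, or (b) $t=\infty$ and $\|Z\|_\gamma<\infty$.
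\end{lem}
\pf On $\re s\ge\gamma-1$ we have $\cM(s)=sI+O(1)$, locally uniformly in the data. So the zeros there lie in a fixed disc, and $\cM(s)^{-1}=(s-\gamma+2)^{-1}I+O(|s|^{-2})$ for large $|s|$. Choose $\gamma'\in(0,1)$ so that the strip $|\re s-\gamma|\le\gamma'$ has no zeros. After a small change of the data $\cM^{-1}$ remains uniformly bounded on the strip, and Rouch\'e's theorem gives continuity of the zeros. Moving the inversion contour to $\re s=\gamma-\gamma'$ bounds $\Phi_-$. Writing $\Phi_+$ as an integral around a fixed rectangle with left side on $\re s=\gamma+\gamma'$ bounds $\Phi_+$. Case (a) follows. In case (b) we may assume $\|w\|_\gamma<\infty$ and write
\[
Z(t)=\Phi_-(t)Z(0)+\int_0^t\Phi_-(t-s)w(s)\,ds-\int_t^\infty\Phi_+(t-s)w(s)\,ds+Y(t).
\]
The first three terms satisfy the stated bound. The remainder $Y(t)=\Phi_+(t)Z(0)+\int_0^\infty\Phi_+(t-s)w(s)\,ds$ is an exponential polynomial whose exponents have real parts above $\gamma$. Since $\|Y\|_\gamma<\infty$, it vanishes. \eop

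\section{Problem Formulation}\label{sec:pf}

The plant is
\[
\dot x=A_mx+b(\omega u+\theta^\top x+\sigma),\qquad y=c^\top x,\qquad x\in\mathbb R^n,\quad u\in\mathbb R,
\]
where $A_m$ is Hurwitz, $(A_m,b)$ is controllable and $c^\top A_m^{-1}b\ne0$. The unknown constants $\omega$ and $\theta$ lie in known compact sets $\Omega_0\subset(0,\infty)$ and $\Theta\subset\mathbb R^n$. The disturbance $\sigma$ and the command $r$ are only assumed bounded and measurable.

The controller receives $x_d(t)=x(t-\tau)$, where $\tau\ge0$ is unknown. Thus for $t\ge0$
\begin{equation}\label{plant}
\dot x_d=A_mx_d+b\eta,\qquad \eta(t)=\omega u(t-\tau)+\theta^\top x_d(t)+\sigma_d(t),
\end{equation}
with $\sigma_d(t)=\sigma(t-\tau)$; we write $\|\sigma\|$ for $\|\sigma_d\|$. The same equation describes a delay at the plant input. The state $x_d(0)$ and the bounded history of $u$ on $[-\tau,0)$ are arbitrary.

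\section{$\Lone$ Adaptive Controller}\label{sec:ctrl}

We recall the controller of \cite{CH1,CH2}. Put $\phi=(u,x_d)$, $\hat p=(\hat\omega,\hat\theta)$ and $\hat\eta=\hat p^\top\phi+\hat\sigma$.

\medskip\noindent{\bf Companion Model:} $\dot{\hat x}=A_m\hat x+b\hat\eta$. The prediction error is $\tx=\hat x-x_d$.

\medskip\noindent{\bf Adaptive Laws:} Let $A_m^\top P+PA_m=-Q$ with $Q>0$. After rescaling $Q$ and $\Gamma$ we may assume $b^\top Pb=1$. With $e=b^\top P\tx$ and $\Gamma>0$,
\[
\dot{\hat\omega}=\Gamma\Proj(\hat\omega,-ue),\qquad
\dot{\hat\theta}=\Gamma\Proj(\hat\theta,-x_de),\qquad
\dot{\hat\sigma}=\Gamma\Proj(\hat\sigma,-e).
\]
Here $\Proj$ is the usual locally Lipschitz projection operator \cite{PP}. The projection sets are a compact interval $\Omega\subset(0,\infty)$, a compact convex set $\hat\Theta$, and $[-\Delta,\Delta]$. The estimates start anywhere in these sets. We use two properties of the operator. First, the estimates stay within a boundary layer of their sets. We take $|\hat\sigma|\le2\Delta$, and let $R$ bound both $|\hat p|$ and the norms of the points of $\Omega\times\hat\Theta$. Second, for all $p\in\Omega\times\hat\Theta$ and $|\varsigma|\le\Delta$,
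\begin{equation}\label{proj}
(\hat p-p)^\top\dot{\hat p}\le-\Gamma e\,(\hat p-p)^\top\phi,\qquad
(\hat\sigma-\varsigma)\dot{\hat\sigma}\le-\Gamma e\,(\hat\sigma-\varsigma).
\end{equation}
In \cite{CH2} the sets $\Omega$ and $[-\Delta,\Delta]$ are enlarged beyond the uncertainty sets, while $\hat\Theta=\Theta$. We allow $\hat\Theta$ to be enlarged too.

\medskip\noindent{\bf Control Law:} Let $k>0$, $k_g=-1/(c^\top A_m^{-1}b)$, and let $D=n_D/d_D$ be strictly proper, with $d_D$ monic, $d_D(0)=0$ and minimal realization $(A_D,B_D,C_D)$. Then
\[
\dot\zeta=A_D\zeta+B_D(\hat\eta-k_gr),\qquad u=-kC_D\zeta.
\]
The choice $D(s)=1/s$ gives the usual first-order filter.

\medskip\noindent{\bf Nominal stability requirement:} Let $H(s)=(sI-A_m)^{-1}b$, $a(s)=\det(sI-A_m)$ and $a_\theta(s)=\det(sI-A_m-b\theta^\top)$. We assume that
\begin{equation}\label{nom}
d_Da_\theta+\omega k\,n_Da\quad\text{is Hurwitz for all }(\omega,\theta)\in\Omega_0\times\Theta.
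\end{equation}
This follows from the $\Lone$-gain requirement of \cite{CH2}, which asks that $C=\omega kD/(1+\omega kD)$ be stable and that $\|H(1-C)\|_{\Lone}\max_\Theta\sum_i|\theta_i|<1$. Indeed, the polynomial in \eqref{nom} equals $a\,(d_D+\omega kn_D)(1-\theta^\top H(1-C))$.

\medskip
Since the estimates are bounded, solutions exist for all $t\ge0$. Let
\[
X=(x_d,\tx,\zeta),\qquad X_0=|X(0)|+\sup_{-\tau\le t<0}|u(t)|.
\]
A solution starts \emph{from rest} if $X_0=0$. For $\gamma\ge0$, $\|X\|_\gamma$ is finite whenever $\|\phi\|_\gamma$ is, because $A_m$ is Hurwitz and $(C_D,A_D)$ is observable. So growth of $X$ means growth of the plant state or the control.

\begin{defn}
The adaptive system is \emph{globally stable} if every solution is bounded, for all bounded $r$ and $\sigma$. Its \emph{time-delay margin} $\cT$ is the infimum of the delays for which it is not globally stable.
\end{defn}

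Constants denoted by $K$ may change from line to line. They never depend on $\Gamma$, $\Delta$, the inputs or the initial data.

\section{Analysis of $\Lone$ Adaptive Controller}\label{sec:an}

This section uses the plant only through $\dot x_d=A_mx_d+b\eta$. Fix any $p^*=(\omega^*,\theta^*)$ with $\omega^*>0$, not necessarily the true parameter, and define the \emph{mismatch}
\[
q=\eta-p^{*\top}\phi .
\]
With $h^\top=b^\top PA_m$ and $v=b^\top Px_d$,
\begin{equation}\label{ev}
\dot e=h^\top\tx+(\hat p-p^*)^\top\phi+\hat\sigma-q,\qquad
\dot v=h^\top x_d+p^{*\top}\phi+q.
\end{equation}
For $N\ge2$ consider the condition
\begin{equation}\label{incl}
[\omega^*/N,\,2\omega^*]\subset\Omega,\qquad
\{\vartheta:|\vartheta|\le|\theta^*|+\omega^*+|h|+N|Pb|\}\subset\hat\Theta .
\end{equation}

\begin{lem}\label{lem:key}
There are $K_0\ge1$ and $\lambda>0$, depending only on $A_m,b,Q$, with the following property. Let \eqref{incl} hold, and let $|q|\le\bar q$ on $[t_0,t_1]$.

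(a) For every $\epsilon>0$ there is $K$, depending only on $\epsilon,N,R$ and the design data, such that
\begin{equation}\label{key}
|\tx(t_1)|\le K_0e^{-\lambda(t_1-t_0)}|\tx(t_0)|+\frac{K_0}{N}\,\bar q+\epsilon\sup_{[t_0,t_1]}|X|+K(\Delta+\Gamma^{-1/2}).
\end{equation}

(b) If $0<\bar q\le\omega^*|\phi|/2$ and $|\dot\phi|+|\dot e|\le\Lambda|\phi|$ on $[t_0,t_1]$, then \eqref{key} holds with $\epsilon=0$ and with $K$ depending on $\Lambda$.
\end{lem}
\pf In this proof $K'$ denotes constants that depend only on $A_m,b,Q$.

(a) Where $|v|$ is not small, $\hat\theta^\top x_d$ can dominate $q$. Where $|v|$ is small, we absorb most of $\eta$ by a small shift of $e$. For $\epsilon'\in(0,1]$ put
\[
\delta=\bar q/N+\epsilon'\Big(\sup_{[t_0,t_1]}|X|+\Delta\Big)+\Gamma^{-1/2}.
\]
By \eqref{ev}, $|\dot e|+|\dot v|\le K\delta$, with $K$ depending on $\epsilon',N,R$. Define
\begin{gather*}
\kappa(v)=(1-1/N)\min\{1,(2-|v|/\delta)_+\},\qquad \xi=e+\int_0^v\kappa(z)\,dz,\\
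f=\operatorname{sgn}(\xi)\,(|\xi|-3\delta)_+,\qquad g=|f|/\max\{|e|,\delta\}.
\end{gather*}
Then $|\xi-e|\le2\delta$ and $|f-e|\le5\delta$. If $f\ne0$, then $e$ has the sign of $f$ and $|e|\ge|f|+\delta$. Hence $f=ge$ and $0\le g\le1$ at all times. Introduce the moving parameter
\[
p=\Big((1-\kappa)\omega^*,\ (1-\kappa)\theta^*-\kappa h-N\sat(\xi/\delta)\sat(v/\delta)\,Pb\Big),\qquad\kappa=\kappa(v).
\]
It lies in $\Omega\times\hat\Theta$ by \eqref{incl}. Also $|\dot g|+|\dot p|\le K(|\dot e|+|\dot v|)/\delta\le K$. Since $\dot\xi=\dot e+\kappa\dot v$, equations \eqref{ev} give
\[
\dot\xi=h^\top\tx+(\hat p-p)^\top\phi+\hat\sigma-(1-\kappa)q-N\sat(\xi/\delta)\,v\sat(v/\delta).
\]
We have $(1-\kappa)\bar q-Nv\sat(v/\delta)\le\delta$. Indeed, $1-\kappa=1/N$ for $|v|\le\delta$, and $N|v|\ge\bar q$ for $|v|>\delta$. Since $\sat(\xi/\delta)=\operatorname{sgn}f$ when $f\neq0$, and $f\dot f=f\dot\xi$,
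\begin{equation}\label{ff}
f(\dot f-h^\top\tx)\le ge\,(\hat p-p)^\top\phi+|f|(\delta+2\Delta).
\end{equation}
Let $\bar x=\tx+b(f-e)$. Then $b^\top P\bar x=f$, $|\bar x-\tx|\le5|b|\delta$ and $\dot{\bar x}=A_m\tx+b(\dot f-h^\top\tx)$. Consider
\[
V=\bar x^\top P\bar x+g\,|\hat p-p|^2/\Gamma .
\]
The weight $g$ is chosen so that \eqref{proj} cancels the first term on the right of \eqref{ff}. Therefore
\[
\dot V\le-\bar x^\top Q\bar x+K'|\bar x|(\delta+\Delta)+K/\Gamma\le-2\lambda V+K'(\delta+\Delta)^2+K/\Gamma,
\]
where $\lambda=\lambda_{\min}(Q)/(4\lambda_{\max}(P))$. Integration gives
\[
|\tx(t_1)|\le K'e^{-\lambda(t_1-t_0)}|\tx(t_0)|+K'(\delta+\Delta)+K\Gamma^{-1/2}.
\]
Taking $\epsilon'$ small proves \eqref{key}.

(b) Let $p=p^*-\bar q\,\sat(N^2e/\bar q)\,\phi/|\phi|^2$. Then $|p-p^*|\le\omega^*/2$, so $p\in\Omega\times\hat\Theta$. Moreover $|\dot p|\le\Lambda(N^2+\omega^*)$, and
\[
e\,(p^\top\phi-\eta)=-eq-\bar q\,e\sat(N^2e/\bar q)\le\bar q^2/N^2 .
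\]
By \eqref{proj}, $V=\tx^\top P\tx+|\hat p-p|^2/\Gamma$ satisfies $\dot V\le-2\lambda V+K'(\bar q/N+\Delta)^2+K/\Gamma$. Integrate as before. \eop

Fix $T_0\ge1$ with $K_0e^{-\lambda T_0}\le1/4$, and let $\mu_0=(\ln2)/T_0$.

\begin{cor}\label{cor:w}
Under \eqref{incl}, for each $\epsilon>0$ there is $K$ such that for all $\gamma\ge-\mu_0$ and $t\le\infty$,
\[
\|\tx\|_{\gamma,t}\le2K_0|\tx(0)|+\frac{4K_0}{N}\|q\|_{\gamma,t}+\epsilon\|X\|_{\gamma,t}+K(\Delta+\Gamma^{-1/2})\|1\|_{\gamma,t}.
\]
\end{cor}
\pf Let $t<\infty$. Apply \eqref{key} with $\epsilon/4$ on $[\max\{0,s-T_0\},s]$, for $s\le t$. Let $\Sigma$ be the sum of its last three terms, with suprema replaced by the norm $\|\cdot\|_{\gamma,t}$. Since $e^{-\gamma T_0}\le2$, the quantity $e^{-\gamma s}|\tx(s)|$ is at most $2K_0|\tx(0)|+2\Sigma$ for $s\le T_0$, and at most $\frac12\|\tx\|_{\gamma,t}+2\Sigma$ for $s>T_0$. This gives the claim, also in the limit $t\to\infty$. \eop

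The next lemma covers the regime of \cite{CH2}, where $\hat\sigma$ absorbs the mismatch. It uses no derivative of $q$.

\begin{lem}\label{lem:exc}
Let $p^*\in\Omega\times\hat\Theta$ and $\tx(0)=0$. If $|q|+|h^\top\tx|\le\Delta$ on $[0,t]$, then $\|\tx\|_{0,t}\le K(R+\Delta)\Gamma^{-1/2}$, where $K$ depends only on $A_m,b,Q$.
\end{lem}
\pf Take an interval on which $e>0$, with $e=0$ at its left end. By \eqref{proj} and \eqref{ev}, the derivative of $e^2+(|\hat p-p^*|^2+(\hat\sigma+\Delta)^2)/\Gamma$ on it is at most $2e(h^\top\tx-q-\Delta)\le0$. Hence $e^2\le(4R^2+9\Delta^2)/\Gamma$. The case $e<0$ is symmetric. Finally, $x_\perp=\tx-be$ satisfies $b^\top Px_\perp=0$, so
\[
\tfrac{d}{dt}(x_\perp^\top Px_\perp)=-x_\perp^\top Qx_\perp+2x_\perp^\top PA_mb\,e .
\]
Thus $\|x_\perp\|_{0,t}\le K\|e\|_{0,t}$. \eop

\section{Time-delay Margin Analysis}\label{sec:td}

\subsection{The adaptive system as a perturbed LTI system}

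Let $\rho=(\omega,\theta,\tau)$ range over $(0,\infty)\times\Theta\times[0,\infty)$. Put $\chi=\zeta-B_De$ and $Z=(x_d,\chi)$, extended by zero to $t<0$. Since $\dot e=h^\top\tx+\hat\eta-\eta$, the estimates drop out of the equation for $Z$:
\begin{equation}\label{Z}
\dot Z=\cA Z+\cB\eta+\begin{bmatrix}0\\A_DB_De-B_D(h^\top\tx+k_gr)\end{bmatrix},\qquad
\cA=\begin{bmatrix}A_m&0\\0&A_D\end{bmatrix},\quad\cB=\begin{bmatrix}b\\B_D\end{bmatrix}.
\end{equation}
Here
\begin{equation}\label{eta}
\eta(t)=\theta^\top x_d(t)-\omega kC_D\chi(t-\tau)+\omega j(t)+\sigma_d(t),
\end{equation}
where $j(t)=u(t-\tau)$ for $t<\tau$ and $j(t)=-kC_DB_De(t-\tau)$ for $t\ge\tau$. So $Z$ solves an equation \eqref{dde} with
\[
\cM(s)=sI-\cA-\cB\ell(s),\qquad\ell(s)=(\theta^\top,\,-\omega kC_De^{-s\tau}).
\]
Define
\[
J_{\gamma,t}=\|\tx\|_{\gamma,t}+X_0+(\|r\|+\|\sigma\|)\|1\|_{\gamma,t}.
\]
For $\gamma\ge-1$, and locally uniformly in $\rho$, we have
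\begin{equation}\label{w}
|Z(0)|+\|w\|_{\gamma,t}+\|j\|_{\gamma,t}\le KJ_{\gamma,t},\qquad |X|\le K(|Z|+|\tx|).
\end{equation}
The constants in this subsection and the next do not depend on the projection sets.

\subsection{Time-delay margin of the LTI system}

The characteristic function of \eqref{Z}--\eqref{eta} is
\[
F(s)=\det\cM(s)=d_D(s)a_\theta(s)+\omega k\,n_D(s)a(s)e^{-s\tau}.
\]
It belongs to the loop $1+H_o(s)e^{-s\tau}$, where
\[
H_o=\frac{\omega k\,n_Da}{d_Da_\theta}=\frac{C\,(1+\theta^\top(sI-A_m-b\theta^\top)^{-1}b)}{1-C}
\]
is the transfer function of \cite{CH2}. By \eqref{nom}, $d_Da_\theta$ and $n_Da$ have no common zero in $\re s\ge0$. Hence neither vanishes at a zero of $F$ in this half-plane. In particular $F(0)\ne0$.

\begin{defn}
The point $\rho$ is \emph{stable} if all zeros of $F$ have negative real part, \emph{unstable} if some zero has positive real part, and \emph{critical} otherwise. A critical point is \emph{regular} if $F$ has at most $n$ zeros on the imaginary axis, or if $D(s)=1/s$ and it has at most $n+1$. Zeros are counted with multiplicity.
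\end{defn}

For $(\omega,\theta)\in\Omega_0\times\Theta$, let $\cT(H_o)$ be the least delay at which $F$ has an imaginary zero. A \emph{crossover} is a frequency $\omega_c>0$ with $|H_o(i\omega_c)|=1$. It is \emph{transversal} if $\frac d{d\nu}|H_o(i\nu)|\ne0$ there. With a single crossover, $\cT(H_o)$ is the phase margin divided by $\omega_c$, as in \cite{CH2}. The following fact is classical \cite{CvD}.

\begin{lem}\label{lem:cross}
If $H_o$ has a single crossover and it is transversal, then $\rho$ is stable for $\tau<\cT(H_o)$ and unstable for $\tau>\cT(H_o)$. At $\tau=\cT(H_o)$ the only zeros of $F$ in $\re s\ge0$ are simple zeros at $\pm i\omega_c$.
\end{lem}
\pf Imaginary zeros can occur only at $\pm i\omega_c$. There $\operatorname{Im}(H_o'/H_o)(i\omega_c)=-\frac d{d\nu}\ln|H_o(i\nu)|>0$, since $|H_o|$ tends to zero at infinity. So the zero $i\omega_c$ is simple, and differentiating $H_o(s)e^{-s\tau}=-1$ gives $\re\,(ds/d\tau)^{-1}=\omega_c^{-1}\operatorname{Im}(H_o'/H_o)>0$. Thus zeros cross the axis only from left to right, and none lies in $\re s\ge0$ at $\tau=0$. \eop

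We now construct the delay-free model that reproduces the critical modes.

\begin{lem}\label{lem:match}
Let $\rho_0$ be a regular critical point. There are $K>0$, $\mu_1\in(0,1)$ and, on a neighborhood of $\rho_0$, a continuous function $p^*(\rho)$ with $\omega^*>0$, such that for all $\gamma\ge-\mu_1$ and all $t$,
\[
\|q\|_{\gamma,t}\le KJ_{\gamma,t},\qquad |X(t)|\le K(|\phi(t)|+J_{0,t}).
\]
\end{lem}
\pf Let $F$ have $l$ imaginary zeros at $\rho_0$, and choose $\mu_1$ so that it has no other zeros in $\re s\ge-\mu_1$. For $\rho$ near $\rho_0$, the zeros in this half-plane are those of a real monic polynomial $\Pi$ of degree $l$ that depends continuously on $\rho$. They are nonreal, and $a\,d_D$ does not vanish at them.

We choose $p^*$ so that $\Pi$ divides $F^*=d_Da_{\theta^*}+\omega^*k\,n_Da$. By controllability, $\theta^*\mapsto a_{\theta^*}$ is an affine bijection onto the real monic polynomials of degree $n$. If $l\le n$, take $\omega^*=\omega$ and $a_{\theta^*}=s^{n-l}\Pi+\Pi_1$, where $\deg\Pi_1<l$ and $d_D\Pi_1\equiv-\omega kn_Da$ modulo $\Pi$. If $l=n+1$ and $D=1/s$, take
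\[
\omega^*=\frac{\Pi(0)}{k\,a(0)}>0,\qquad a_{\theta^*}=\frac{\Pi-\omega^*ka}{s}.
\]

Let $\Xi=(sI-\cA)^{-1}$. Then $1-\ell\,\Xi\cB=F/(ad_D)$. For any row $\ell_1(s)=\ell'+\ell''e^{-s\tau}$, the Sherman--Morrison formula gives
\[
\ell_1\cM^{-1}=\ell_1\Xi+\frac{a\,d_D\,(\ell_1\Xi\cB)}{F}\,\ell\,\Xi .
\]
Suppose that $\ell_1\Xi\cB$ vanishes at the zeros of $\Pi$, with their multiplicities. Then $\ell_1\cM^{-1}$ has no poles there. In Lemma \ref{lem:dde}, applied on $\re s=-\mu_1$, this means $\ell'\Phi_+(t)+\ell''\Phi_+(t-\tau)=0$. Since $\Phi$ is bounded on $[0,\tau]$, we obtain $|\ell'\Phi(t)+\ell''\Phi(t-\tau)|\le Ke^{-(\mu_1+\gamma')t}$ for $t\ge0$. By \eqref{w},
\begin{equation}\label{row}
\|\ell'Z+\ell''Z(\cdot-\tau)\|_{\gamma,t}\le KJ_{\gamma,t}\qquad(\gamma\ge-\mu_1),
\end{equation}
uniformly near $\rho_0$ and for bounded $\ell',\ell''$.

Take $\ell_1=\ell-(\theta^{*\top},-\omega^*kC_D)$. Then $\ell_1\Xi\cB=(F^*-F)/(ad_D)$ vanishes as required, and by \eqref{eta}
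\[
q=\ell'Z+\ell''Z(\cdot-\tau)+\omega j+\sigma_d+\omega^*kC_DB_De .
\]
This proves the first bound.

The second bound is immediate for $D=1/s$, since $\zeta$ is then a multiple of $u$. If $l\le n$, the entries of $aH$ span the polynomials of degree less than $n$. So there is a real matrix $W$, continuous in $\rho$, such that $(sI-A_D)^{-1}B_D-WH(s)$ vanishes at the zeros of $\Pi$ with their multiplicities. Applying \eqref{row} to the rows of $(-W,I)$ gives $\|\chi-Wx_d\|_{0,t}\le KJ_{0,t}$, and the bound follows. \eop

\subsection{Time-delay margin of the closed-loop adaptive system}

We call the projection sets \emph{$M$-large} if
\[
[1/M,M]\subset\Omega,\qquad\{\vartheta:|\vartheta|\le M\}\subset\hat\Theta .
\]
Write $E=\|\sigma\|+\Delta+\Gamma^{-1/2}$.

\begin{thm}\label{thm:main}
Let $\cK\subset(0,\infty)\times\Theta\times[0,\infty)$ be a compact set whose critical points are all regular. There is $M$, depending only on $\cK,A_m,b,c,Q,k,D$, with the following property. Fix $M$-large projection sets and $\rho\in\cK$. Then there are $K,\mu>0$ and a frequency $\nu$ such that, for all $\Gamma>0$ and $\Delta\ge0$:
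\begin{enumerate}
\item[(i)] If $\rho$ is stable, every solution satisfies
\[
|X(t)|\le Ke^{-\mu t}X_0+K(\|r\|+E),\qquad t\ge0 .
\]
\item[(ii)] If $\rho$ is not stable, every solution from rest with $r(t)=r_0\cos\nu t$ and $r_0>KE$ is unbounded. If $\rho$ is unstable, even $e^{-\mu t}X(t)$ is unbounded.
\end{enumerate}
In particular, the adaptive system is globally stable if and only if $\rho$ is stable.
\end{thm}

The proof is in the Appendix. The theorem also covers stability windows beyond the first critical delay. One value of $M$ serves all of $\cK$, so the design does not require knowledge of $\rho$.

\subsection{Transient performance under fast adaptation}

Here the projection sets need only contain the true $(\omega,\theta)$, and $\hat x(0)=x_d(0)$. The \emph{reference system} is the LTI system obtained by replacing $\hat\eta$ with $\eta$, with the same initial data. Its signals carry the subscript $ref$, and $\tx_{ref}=0$. Put
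\[
\Delta_{ref}=\|\sigma_d+\omega(u_{ref}(\cdot-\tau)-u_{ref})\|.
\]

\begin{thm}\label{thm:fast}
(i) Let $\rho$ be stable. There is $K$, uniform on compact sets of stable points, such that if $\Delta>\Delta_{ref}$ and $\Gamma^{1/2}>K(R+\Delta)/(\Delta-\Delta_{ref})$, then
\[
\|X-X_{ref}\|\le K(R+\Delta)\,\Gamma^{-1/2}.
\]
(ii) Let $\rho$ be arbitrary. If the system starts from rest and $u_{ref}$ is unbounded, then
\[
\liminf_{\Gamma\to\infty}\|u\|\ge(\Delta-\|\sigma\|)/(2\omega).
\]
\end{thm}
\pf Take $p^*=(\omega,\theta)$, so that $q=\sigma_d+\omega(u(\cdot-\tau)-u)$. The difference $Z-Z_{ref}$ solves \eqref{dde} with zero initial state and $\|w\|_{0,t}\le K\|\tx\|_{0,t}$.

(i) By Lemma \ref{lem:dde}(a), both $|X-X_{ref}|$ and $\psi=|q-q_{ref}|+|h^\top\tx|$ are at most $K\|\tx\|_{0,t}$ on $[0,t]$. The function $\psi$ is continuous and $\psi(0)=0$. As long as $\psi\le\Delta-\Delta_{ref}$, Lemma \ref{lem:exc} applies and gives $\psi\le K(R+\Delta)\Gamma^{-1/2}<\Delta-\Delta_{ref}$. So it applies for all time.

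(ii) Otherwise there are $\delta>0$ and a sequence $\Gamma\to\infty$ along which $\|q\|\le2\omega\|u\|+\|\sigma\|\le\Delta-\delta$. The same continuity argument, applied to $|h^\top\tx|\le\delta$, gives $\|\tx\|\to0$. Then $u\to u_{ref}$ on bounded intervals, so $u_{ref}$ is bounded. This is a contradiction. \eop

Part (i) contains the stability result of \cite{CH2} and removes its hypothesis on $\dot\sigma$. Part (ii) shows that, past the margin, fast adaptation can at best confine the control to a size proportional to $\Delta$. Theorems \ref{thm:main} and \ref{thm:fast} can be applied to the same controller.

\section{Gain Margin Analysis}\label{sec:gm}

A gain $g>0$ in the loop replaces $\omega$ by $g\omega$. Theorem \ref{thm:main} allows any positive $\omega$, so it covers simultaneous changes of gain and delay. If $D=1/s$ and $\tau=0$, then $F$ is a polynomial of degree $n+1$ and every critical point is regular. Hence the gain margin is exact without further hypotheses.

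\begin{cor}\label{cor:gain}
Let $D=1/s$, $\tau=0$ and $0<g_1<g_2$. There is $M$ such that, for $M$-large projection sets, all $\Gamma,\Delta$, all $(\omega,\theta)\in\Omega_0\times\Theta$ and all $g\in[g_1,g_2]$, the adaptive system is globally stable if and only if $s\,a_\theta+g\omega k\,a$ is Hurwitz.
\end{cor}

\section{Main Results}\label{sec:main}

Let $\cT_+(H_o)\ge\cT(H_o)$ be the infimum of the delays at which $\rho$ is unstable. The two numbers agree unless the zeros touch the imaginary axis at $\cT(H_o)$ without crossing it.

\begin{thm}\label{thm:margin}
(i) Let $n\ge2$ or $D=1/s$. Suppose that for each $(\omega,\theta)\in\Omega_0\times\Theta$ the loop $H_o$ has a single crossover, which is transversal. Then there is $M$ such that, for $M$-large projection sets and all these $(\omega,\theta)$,
\[
\cT=\cT(H_o)\qquad\text{for every }\Gamma>0\text{ and }\Delta\ge0 .
\]
Given $\bar\tau$, one can choose $M$ so that for $\tau\le\bar\tau$ global stability is equivalent to $\tau<\cT(H_o)$.

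(ii) Fix $(\omega,\theta)\in\Omega_0\times\Theta$ and allow any number of crossovers. If $(\omega,\theta,\cT(H_o))$ is regular, then $\cT=\cT(H_o)$ for all large $M$ and all $\Gamma,\Delta$.

(iii) Without any regularity assumption, for fixed $(\omega,\theta)\in\Omega_0\times\Theta$ and uniformly in $\Gamma$, $\Delta$ and the choice of $M$-large sets,
\[
\cT(H_o)\le\liminf_{M\to\infty}\cT\le\limsup_{M\to\infty}\cT\le\cT_+(H_o).
\]
\end{thm}
\pf (i) Since $d_D(0)=0\ne n_D(0)a(0)$, the crossover is bounded away from zero on $\Omega_0\times\Theta$. So $\cT(H_o)<2\pi/\omega_c$ is bounded there, and we may take $\bar\tau$ above it. By Lemma \ref{lem:cross}, each critical point has two imaginary zeros and is therefore regular. Apply Theorem \ref{thm:main} to $\Omega_0\times\Theta\times[0,\bar\tau]$.

(ii) Apply it to the delays $[0,\cT(H_o)]$.

(iii) Apply it to $[0,\tau_1]$ with $\tau_1<\cT(H_o)$, and to a single unstable delay. \eop

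\section{Examples}\label{sec:ex}

{\bf Example 1.} The robot arm of \cite{CH2}, with $\omega=1$, $\theta=[2\ \,2]^\top$, $D=1/s$ and $k=60$, has
\[
H_o(s)=\frac{60(s^2+1.4s+1)}{s(s^2-0.6s-1)}.
\]
The squared crossovers solve $z^3-3597.64z^2+145z-3600=0$. This cubic has one real root, and it is simple. So for large projection sets, the value $\cT(H_o)\approx0.0256$ computed in \cite{CH2} is the exact margin for every $\Gamma$. The bounded simulation at $\tau=0.1$ reported there uses one command and one fixed $\hat\Theta$, and does not conflict with this.

\medskip\noindent{\bf Example 2} (small projection sets can lower the margin). Let $n=1$, $A_m=-0.001$, $b=c=k=\omega=1$, $D=1/s$, $\theta=1/2$ and $\Theta=[-1/2,1/2]$. The impulse response of $H(1-C)$ is the derivative of the unimodal function $\int_0^te^{-0.001(t-s)}e^{-s}ds<1$. Its $\Lone$ norm is thus below $2$, and the $\Lone$-gain requirement holds. The crossover is $\omega_c\approx0.8666$ and the phase margin is about $1.0472$, so $\cT(H_o)\approx1.208$.

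Take $\tau=1.2$, and suppose that the projection keeps $\hat\omega\ge0.9999$ and $\hat\theta\le0.5001$. With $r=\sigma=0$ and $U=-u$,
\[
\dot x_d=0.499\,x_d-U(t-\tau),\qquad\dot U=-\hat\omega U+\hat\theta x_d+\hat\sigma .
\]
Start with $U=0$ on $[-\tau,0]$ and $x_d(0)>10^4\Delta$. We claim that $U<0.481x_d$ and $\dot x_d>0.04x_d$ for all $t\ge0$. Both hold at $t=0$. At a first time of failure,
\[
U(t-\tau)\le0.481e^{-0.048}x_d(t)<0.4585\,x_d(t),
\]
so $\dot x_d>0.0405x_d$, and hence $U=0.481x_d$. But then
\[
\dot U\le0.01915\,x_d+2\Delta<0.01935\,x_d<0.481\,\dot x_d,
\]
which is impossible at a first contact. So $x_d$ grows exponentially for every $\Gamma$ and $\Delta$, although $\tau<\cT(H_o)$.

\medskip\noindent{\bf Example 3} (small projection sets can raise the margin). Let $n=1$, $A_m=-1$, $b=c=k=\omega=1$, $D=1/s$ and $\theta=0$. Then $H_o=1/s$ and $\cT(H_o)=\pi/2$. If the projection keeps $\hat\omega\ge1/2$ and $|\hat\theta|\le1/4$, then
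\[
\|u\|_{0,t}\le X_0+\tfrac12\|x_d\|_{0,t}+4\Delta+2\|r\|,\qquad\|x_d\|_{0,t}\le X_0+\|u\|_{0,t}+\|\sigma\|.
\]
The system is globally stable for every delay, so $\cT=\infty$.

\section{Conclusion}\label{sec:con}

With large projection sets, the $\Lone$ adaptive controller is globally stable exactly when its limiting LTI loop is stable. The adaptation gain affects the size of the bounds and the transient performance, but not the margin. The result concerns boundedness, and makes no claim of asymptotic stability at finite $\Gamma$. At a critical point that is not regular we have proved only the limiting statement of Theorem \ref{thm:margin}(iii). We do not know whether equality holds there for finite $M$.

\section*{Appendix}

{\bf Proof of Theorem \ref{thm:main}.} By compactness, it suffices to find $M$ on a neighborhood of each $\rho_0\in\cK$.

\medskip\noindent\underline{\it Step 1: the model and the weight.} To each $\rho$ near $\rho_0$ we assign a parameter $p^*$ and an exponent $\gamma$. If $\rho$ is not stable, we also assign a zero $s_0$ of $F$ in $\re s\ge0$, and put $\nu=\operatorname{Im}s_0$.
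\begin{itemize}
\item If $\rho_0$ is stable, take $p^*=(\omega,\theta)$ and a fixed $\gamma\in[-\mu_0,0)$ to the right of all zeros.
\item If $\rho_0$ is unstable, take $p^*=(\omega,\theta)$ and a fixed $\gamma>0$ with no zero on $\re s=\gamma$, so small that every nearby $\rho$ has a zero with $\re s_0\ge2\gamma$.
\item If $\rho_0$ is critical, take $p^*$ from Lemma \ref{lem:match} and let $\gamma$ depend on $\rho$. For stable $\rho$, take $\gamma\in[-\min\{\mu_0,\mu_1\},0)$ to the right of all zeros. For unstable $\rho$, take $0<2\gamma\le\re s_0$ with no zero on $\re s=\gamma$. For critical $\rho$, take $\gamma=0$.
\end{itemize}
If $\rho$ is stable, we consider any solution and any $t<\infty$. If $\rho$ is not stable, we consider a solution from rest with $r=r_0\cos\nu t$, $r_0>0$ and $\|X\|_\gamma<\infty$, and we take $t=\infty$. Our aim in that case is to show $r_0\le KE$.

Unless $\rho$ is critical, Lemma \ref{lem:dde} and \eqref{w} give
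\begin{equation}\label{XJ}
\|X\|_{\gamma,t}\le K_\rho J_{\gamma,t}.
\end{equation}
In all cases
\begin{equation}\label{qJ}
\|q\|_{\gamma,t}\le K_1J_{\gamma,t},
\end{equation}
where $K_1\ge1$ is uniform on the neighborhood and independent of the projection sets. For critical $\rho_0$ this is Lemma \ref{lem:match}. Otherwise $K_\rho$ is uniform, and \eqref{qJ} follows from $q=\sigma_d+\omega(u(\cdot-\tau)-u)$.

\medskip\noindent\underline{\it Step 2: a lower bound on the prediction error.} Let $\rho$ be not stable. For $\re s>\gamma$, the Laplace transforms satisfy $x_d=H\eta$ and $\hat\eta=\eta+(s\,b^\top P-h^\top)\tx$. Substituting these and the control law into \eqref{plant} gives
\begin{equation}\label{lap}
\frac{F(s)}{a(s)d_D(s)}\,\eta(s)=\sigma_d(s)+\omega kD(s)e^{-s\tau}\Big(k_gr(s)-(s\,b^\top P-h^\top)\tx(s)\Big).
\end{equation}
We evaluate this at $s=\alpha+i\nu$. If $\rho$ is unstable, take $\alpha=\re s_0$; the left side then vanishes. If $\rho$ is critical, let $\alpha\downarrow0$; the left side stays bounded, because $F(s)=O(\alpha)$ and $|\eta(s)|\le\|\eta\|/\alpha$. In both cases
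\[
|r(s)|=\frac{r_0}2\Big|\frac1\alpha+\frac1{\alpha+2i\nu}\Big|\ge\frac{r_0}{2\alpha},\qquad
|\tx(s)|\le\frac{2\|\tx\|_\gamma}{\alpha},\qquad|\sigma_d(s)|\le\frac{\|\sigma\|}{\alpha}.
\]
The point $s$ is close to one of the finitely many zeros in $\re s\ge0$ that $F$ has at $\rho_0$, and $D$ is finite and nonzero at these. Multiplying \eqref{lap} by $\alpha$ therefore gives
\begin{equation}\label{low}
r_0\le K_2(\|\tx\|_\gamma+\|\sigma\|),
\end{equation}
with $K_2\ge1$ uniform on the neighborhood and independent of the projection sets. If $\rho_0$ is stable, put $K_2=1$.

Now choose $N\ge2$ so that
\[
\beta:=\frac{5K_0K_1}{N}\le\frac1{4K_2}.
\]
Then choose $M$ so that $M$-large sets satisfy \eqref{incl} throughout the neighborhood. This is possible after shrinking the neighborhood, since $p^*$ is continuous and $\omega^*>0$. From here on the projection sets are fixed, and $K$ may depend on them and on $\rho$.

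\medskip\noindent\underline{\it Step 3: an upper bound on the prediction error.} We show that
\begin{equation}\label{up}
\|\tx\|_{\gamma,t}\le\beta J_{\gamma,t}+2K_0|\tx(0)|+KE\,\|1\|_{\gamma,t}.
\end{equation}
If $\rho$ is not critical, this follows from \eqref{XJ}, \eqref{qJ} and Corollary \ref{cor:w} with $\epsilon=K_0K_1/(NK_\rho)$.

Let $\rho$ be critical, so that $\gamma=0$ and $\tx(0)=0$. Put $S=J_{0,\infty}+\Delta+\Gamma^{-1/2}$ and $\bar q=K_1S$. By Lemma \ref{lem:match}, $|X|\le K(|\phi|+S)$. By \eqref{Z} and $\eta=p^{*\top}\phi+q$, we also have $|\dot Z|\le K(|Z|+S)$. Consider an interval $[t_0,t_1]$ of length at most $T_0$. There are two cases.
\begin{itemize}
\item Suppose $|\phi|<2\bar q/\omega^*$ at some point of the interval. Then $|Z|\le KS$ at that point, and Gronwall's inequality gives $|X|\le KS$ on the whole interval. Apply Lemma \ref{lem:key}(a) with $\epsilon=K_0K_1/(NK)$.
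\item Suppose $|\phi|\ge2\bar q/\omega^*$ throughout. Then $S+|X|\le K|\phi|$, and the equations for $x_d$, $\zeta$ and $e$ give $|\dot\phi|+|\dot e|\le K|\phi|$. Apply Lemma \ref{lem:key}(b).
\end{itemize}
In both cases
\[
|\tx(t_1)|\le K_0e^{-\lambda(t_1-t_0)}|\tx(t_0)|+2K_0K_1S/N+KE .
\]
Take $t_0=\max\{0,t_1-T_0\}$. The first term on the right is then at most $\frac14\|\tx\|$, and taking the supremum over $t_1$ proves \eqref{up}.

\medskip\noindent\underline{\it Step 4: conclusion.} If $\rho$ is stable, put $\mu=-\gamma$. Since $\beta\le1/4$, inequality \eqref{up} gives
\[
J_{\gamma,t}\le K\big(X_0+(\|r\|+E)e^{\mu t}\big).
\]
Together with \eqref{XJ}, this proves (i).

If $\rho$ is not stable, then $J_{\gamma,\infty}=\|\tx\|_\gamma+r_0+\|\sigma\|$ is finite, and \eqref{up} gives $\|\tx\|_\gamma\le2\beta r_0+KE$. By \eqref{low} and the choice of $\beta$, we get $r_0\le r_0/2+KE$. So $r_0>2KE$ forces $\|X\|_\gamma=\infty$. This proves (ii), with $\mu=\gamma$ when $\rho$ is unstable. \hfill$\square$

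\begin{thebibliography}{99}
\bibitem{CH1} C.~Cao and N.~Hovakimyan, Guaranteed transient performance with $\Lone$ adaptive controller for systems with unknown time-varying parameters: Part I, arXiv:math/0608393, 2006.
\bibitem{CH2} C.~Cao and N.~Hovakimyan, Stability margins of $\Lone$ adaptive controller: Part II, arXiv:math/0608394, 2006.
\bibitem{CH3} C.~Cao and N.~Hovakimyan, Stability margins of $\Lone$ adaptive control architecture, \emph{IEEE Trans. Automat. Control} 55, 2010.
\bibitem{CvD} K.~L. Cooke and P.~van den Driessche, On zeroes of some transcendental equations, \emph{Funkcial. Ekvac.} 29, 1986.
\bibitem{HVL} J.~K. Hale and S.~M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.
\bibitem{HC} N.~Hovakimyan and C.~Cao, \emph{$\Lone$ Adaptive Control Theory}, SIAM, 2010.
\bibitem{HsuC} L.~Hsu and R.~R. Costa, B-MRAC: global exponential stability with a new model reference adaptive controller based on binary control theory, \emph{Control Theory Adv. Tech.} 10, 1994.
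\bibitem{Hus} H.~S. Hussain, Y.~Yildiz, M.~Matsutani, A.~M. Annaswamy and E.~Lavretsky, Computable delay margins for adaptive systems with state variables accessible, \emph{IEEE Trans. Automat. Control} 62, 5039--5054, 2017.
\bibitem{NVH} M.~Naghnaeian, P.~G. Voulgaris and N.~Hovakimyan, On robustness of $\Lone$ adaptive control with time varying perturbations \& filter design, \emph{Proc. American Control Conference}, 2012.
\bibitem{NKY} S.~M. Naik, P.~R. Kumar and B.~E. Ydstie, Robust continuous-time adaptive control by parameter projection, \emph{IEEE Trans. Automat. Control} 37, 1992.
\bibitem{ND} K.-D. Nguyen and H.~Dankowicz, Input-delay compensation in a robust adaptive control framework, arXiv:1611.00844, 2016.
\bibitem{NLD} K.-D. Nguyen, Y.~Li and H.~Dankowicz, Delay robustness of an $\Lone$ adaptive controller for a class of systems with unknown matched nonlinearities, \emph{IEEE Trans. Automat. Control} 62, 2017.
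\bibitem{OP} R.~Ortega and E.~Panteley, Adaptation is unnecessary in $\Lone$-``adaptive'' control, arXiv:1409.2389, 2014.
\bibitem{PP} J.-B. Pomet and L.~Praly, Adaptive nonlinear regulation: estimation from the Lyapunov equation, \emph{IEEE Trans. Automat. Control} 37, 1992.
\end{thebibliography}

\end{document}
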